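\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Main Result}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\sw}{\operatorname{Sw}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}

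\begin{document}

\title{Swan conductors of arbitrary characters in transcendental extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a separable, possibly transcendental, extension $L/K$ of complete discrete valuation fields, where $K$ has perfect residue field of characteristic $p>0$. Leal computed the Swan conductor over $L$ of a sufficiently ramified character of $G_K$.

We remove the hypothesis on the character: the conductors over $L$ of all characters of $G_K$ are computed by two finite extensions of $K$, of ramification index $p\,e(L/K)$. We also prove an induction formula for the conductor over $L$ of every representation of $G_K$, and describe the image in $G_K$ of the whole logarithmic ramification filtration of $G_L$.
\end{abstract}

\section{Introduction}

Over a complete discrete valuation field with arbitrary residue field, wild ramification is measured by K. Kato's Swan conductor (\cite{kato}) and by the logarithmic filtration of A. Abbes and T. Saito (\cite{AS}). The two agree on characters (\cite{KS}). This paper is about their behavior under an extension of the field.

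For a finite, separable, totally ramified extension $L/K$ with perfect residue fields, this behavior is fully described by two classical formulas:
\begin{gather}
G_L^{\psi_{L/K}(t)+}=G_L\cap G_K^{t+},\label{eq:herbrand}\\
\sw(W\otimes V_L)=\sw\big((\Ind_{G_L}^{G_K}W)\otimes V\big)-D^{\log}_{L/K}\dim W\dim V.\label{eq:induction}
\end{gather}
Here $\psi_{L/K}$ is the Hasse--Herbrand function, $D^{\log}_{L/K}$ is the wild different, and $V$ and $W$ are representations of $G_K$ and $G_L$.

From now on, $L/K$ is any separable extension of complete discrete valuation fields such that the residue field of $K$ is perfect of characteristic $p>0$. Write $e=e(L/K)=p^ae_0$ with $p\nmid e_0$, and let $\delta=\delta_\tor(L/K)$ be the length of the torsion submodule of $\hat\Omega^1_{\OO_L/\OO_K}(\log)$. I. Leal proved in \cite{leal} that
\begin{equation}\label{eq:leal}
\sw\chi_L=e\sw\chi-\delta
\end{equation}
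for $\chi\in H^1(K)=H^1(K,\Q/\Z)$, provided that
\[
\sw\chi>\frac{p}{p-1}\,\frac{\delta}{e},\qquad\text{respectively}\qquad
\sw\chi\geq\frac{2e_K}{p-1}+\frac1e+\left\lceil\frac{\delta}{e}\right\rceil,
\]
in equal, respectively mixed, characteristic. Kato, Leal and Saito later improved this result by means of a refined Swan conductor modulo $p$ (\cite[\S3.6]{KLS}). Leal also introduced two generalizations $\psi^{\mathrm{ab}}_{L/K}$ and $\psi^{\mathrm{AS}}_{L/K}$ of the Hasse--Herbrand function, and showed in \cite{leal2} that the first is convex and piecewise linear in characteristic $p$. We shall use the second:
\[
\psi(t)=\psi^{\mathrm{AS}}_{L/K}(t)=\inf\{s\geq0: f(G_L^{s+})\subset G_K^{t+}\},
\]
where $f:G_L\to G_K$ is the restriction map.

Formula (\ref{eq:leal}) is false for general $\chi$, and knowing $\psi$ does not repair it. One has $\sw\chi_L\leq\psi(\sw\chi)$, but two extensions with the same $\psi$ can give different conductors to the same character (Section \ref{sec:example}). Our first result computes $\sw\chi_L$ with no hypothesis on $\chi$.

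\begin{result}[Theorem \ref{thm:char}]\label{res:char}
\leavevmode
\begin{enumerate}[(i)]
\item There are finite separable extensions $F_1$ and $F_2$ of $K$, each of ramification index $pe$ and wild different $p\delta+1$, such that, for every $\chi\in H^1(K)$,
\[
\sw\chi_L=\left\lceil\frac{\max\{\sw\chi_{F_1},\sw\chi_{F_2}\}}{p}\right\rceil.
\]
\item There is a set $S\subset H^1(K)$ with at most $p^a$ elements such that, for every $\chi\in H^1(K)$,
\[
\sw\chi_L=\min_{\eta\in S}\,\max\{\psi(\sw(\chi-\eta)),\ \sw\eta_L\}.
\]
\end{enumerate}
\end{result}

For $\sw\chi\gg0$, the classical theory gives $\sw\chi_{F_i}=pe\sw\chi-p\delta-1$, and (i) becomes (\ref{eq:leal}).

The second result extends (\ref{eq:induction}), and so covers representations of any dimension. The induced representation is replaced by finitely many representations of ramification subgroups. For $r\geq0$ and a representation $\rho$ of $G_K^{r+}$, put
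\[
\sw_r\rho=r\dim\rho+\int_r^\infty\codim\rho^{G_K^{t+}}\,dt.
\]
This is the Swan conductor with every slope below $r$ counted as $r$. We call $\rho$ invariant if it is isomorphic to all its $G_K$-conjugates.

\begin{result}[Theorem \ref{thm:ind}]\label{res:ind}
Suppose that the residue field of $K$ is algebraically closed, and let $W$ be a representation of $G_L$. There are invariant representations $\rho_r$ of $G_K^{r+}$, for $r\geq0$, unique up to isomorphism, such that $\sum_r\dim\rho_r=e\dim W$ and
\[
\sw(W\otimes V_L)=\sum_r\sw_r(\rho_r\otimes V)-\delta\dim W\dim V
\]
for every representation $V$ of $G_K$.
\end{result}

The third result extends (\ref{eq:herbrand}). The classical formula remains true on each of at most $a+1$ intervals, with a different finite extension of $K$ on each.

\begin{result}[Theorem \ref{thm:herbrand}]\label{res:herbrand}
There are an integer $m\leq a$, rational numbers $0=r_0<\cdots<r_m$, integers $d_0<\cdots<d_m=e$ of the form $e/p^i$, and finite separable extensions $K_0\subset\cdots\subset K_m$ of $K$ such that
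\[
f\big(G_L^{\psi(t)+}\big)=G_{K_j}\cap G_K^{t+},\qquad
\big[G_K^{t+}:f\big(G_L^{\psi(t)+}\big)\big]=\frac{d_j}{\psi'(t)}
\]
for $r_j\leq t<r_{j+1}$, where $r_{m+1}=\infty$.
\end{result}

The bounds $p^a$ and $a$ are attained. Along the way we find that (\ref{eq:leal}) itself holds as soon as $e\sw\chi>\delta+\min\{\delta,e_L\}/(p-1)$, and this is also sharp (Corollary \ref{cor:threshold}). The fields $F_1$ and $F_2$ come from an existence theorem: we control their ramification, but do not write down equations for them.

The proofs are the same in equal and mixed characteristic, and do not use (\ref{eq:leal}). First, we construct an extension of $L$ with algebraically closed residue field that recovers the logarithmic filtration of $G_L$ exactly, above an arbitrarily small level. It combines a log smooth extension used in \cite{KS} with Saito's tangentially dominant extensions (\cite{saito1,saito2}), which have a precursor in J. Borger's generic residual perfection (\cite{borger}). Highly ramified extensions with perfect residue field were used to approximate conductors in \cite{leal2} and \cite[Theorem 3.6.1]{KLS}, and highly tangent curves in \cite{barrientos,hu}. Second, we specialize the new residue field to that of $K$, using M. Greenberg's approximation theorem. The main point is that one pair of specializations works for all representations at once. The idea of studying conductors of tensor products through restrictions to the groups $G_K^{r+}$ is taken from V. Heiermann (\cite{heiermann}) and C. Bushnell and G. Henniart (\cite{BH}).

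Sections \ref{sec:reduction} and \ref{sec:perfect} carry out these two steps. Main Result \ref{res:herbrand} is proved in Section \ref{sec:herbrand}, and Main Results \ref{res:ind} and \ref{res:char} in Section \ref{sec:swan}. Section \ref{sec:example} shows that the bounds are attained and that the residue field of $K$ must be assumed perfect.

\begin{notation}
For a complete discrete valuation field $A$ we use the symbols $\OO_A$, $\m_A$, $\pi_A$, $v_A$ and $G_A$ as usual, and put $e_A=v_A(p)\in\Z\cup\{\infty\}$. The residue fields of $K$ and $L$ are $k$ and $l$. The wild different of a finite extension $B/A$ is the exponent of its different minus $e(B/A)-1$. Derivatives of piecewise linear functions are right derivatives.

We write $G_A^s$ for the logarithmic and $G^s_{A,\nl}$ for the non-logarithmic filtration of \cite{AS}. For real $s\geq0$, $G_A^{s+}$ is the closure of the union of the $G_A^{s'}$ with $s'>s$. Representations are continuous, complex and finite-dimensional, and
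\[
\sw V=\int_0^\infty\codim V^{G_A^{s+}}\,ds.
\]
Characters are regarded as one-dimensional representations when convenient.

Replacing $K$ and $L$ by the completions of their maximal unramified extensions changes neither $e$, nor $\delta$, nor the groups $G^{s+}$. Every finite separable extension of the new base field comes from one of $K$. \emph{In the proofs we therefore assume that $k$ is algebraically closed.} Separability of $L/K$ is no real restriction either: in characteristic $p$ it means $\pi_K\notin L^p$, and replacing $K$ by $K^{1/p}$ does not change the filtered group $G_K$.
\end{notation}

\section{Reduction to a perfect residue field}\label{sec:reduction}

We begin with the results on ramification groups that we shall use. Let $A$ be a complete discrete valuation field of residue characteristic $p$, and $E/A$ a finite Galois extension.

\begin{enumerate}[(R1)]
\item (\cite[Propositions 3.7 and 3.15]{AS}.) The group $G_A^{0+}=G_{A,\nl}^{1+}$ is the wild inertia group. If the residue field is perfect, then $G_A^s=G_{A,\nl}^{s+1}$ is the classical upper ramification group, for $s>0$.

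\item (\cite[\S3.2]{AS}.) Let $z=(z_0,\ldots,z_d)$ generate the $\OO_A$-algebra $\OO_E$, with $z_0$ a prime element. Choose $\gamma\in\OO_A[Z_0,\ldots,Z_d]$ such that $z_0^{e(E/A)}=\pi_A\gamma(z)$. For rational $s>0$, let $\mathcal Y^s$ be the affinoid subdomain of the closed unit polydisc given by
\[
v_A(\phi(Z))\geq s,\qquad v_A\big(Z_0^{e(E/A)}/\pi_A-\gamma(Z)\big)\geq s,
\]
where $\phi$ runs over the polynomials over $\OO_A$ that vanish at $z$. Then $\sigma\in\Gal(E/A)$ lies in the image of $G_A^s$ if and only if $z$ and $\sigma z$ lie in the same geometric connected component of $\mathcal Y^s$.

\item (\cite[4.2 and 4.3]{KS}.) For $n$ divisible by $p$, let $A_n$ be the fraction field of the completed local ring of $\OO_A[w^{\pm1},T]/(wT^n-\pi_A)$ at $(T)$. If $e(E/A)$ divides $n$, then $G_{A_n,\nl}^{ns}$ and $G_A^s$ have the same image in $\Gal(E/A)$. Moreover, for any extension $B/A$ of complete discrete valuation fields, $G_{B,\nl}^{e(B/A)s}$ maps into $G^s_{A,\nl}$.

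\item (\cite[Propositions 1.1.10, 1.1.12 and 4.2.4]{saito1}; see also \cite[\S2]{saito2}.) If $B/A$ is tangentially dominant, then $G^s_{B,\nl}\to G^s_{A,\nl}$ is surjective for rational $s>1$. Tangentially dominant extensions are stable under composition, and include those with ramification index $1$ and separable residue extension. They also include the following extension, which has ramification index $1$ and perfect residue field. Take a lift $(u_i)$ of a $p$-basis of the residue field, adjoin indeterminates $y_i$ with the Gauss valuation, and then adjoin compatible systems of $p$-power roots of all $y_i$ and all $u_i-y_i\pi_A$.
\end{enumerate}

Fix a lift $(b_i)$ to $\OO_L$ of a $p$-basis of $l$, and let $q>1$ be a power of $p$. The field $L_q$ of (R3) has prime element $T$, and $w$ together with the $b_i$ lifts a $p$-basis of its residue field.

\begin{definition}
Let $M=M_q$ be obtained by applying the construction of (R4) to $L_q$, with these choices, and passing to the completion of the maximal unramified extension. Let $\kappa$ be its residue field, which is algebraically closed.
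\end{definition}

Thus $e(M/L)=q$. Writing $[\,\cdot\,]$ for Teichm\"uller lifts, we have
\begin{equation}\label{eq:M}
\pi_L=wT^q,\qquad w=[\bar w]+[y]T,\qquad b_i=[\bar b_i]+[y_i]T,
\end{equation}
where $y$ and the $y_i$ are elements of $\kappa$ that are algebraically independent over $l(\bar w)$.

\begin{proposition}\label{prop:M}
For real $u\geq0$, let $H^u$ be the image of $G_M^{u+}$ in $G_L$. Then $H^0=G_L^{0+}$ and
\[
G_L^{((u+1)/q)+}\subset H^u\subset G_L^{\min\{u,(u+1)/q\}+}.
\]
In particular, $H^{qs-1}=G_L^{s+}$ for all $s\geq1/(q-1)$.
\end{proposition}

\begin{proof}
Let $E/L$ be a finite Galois extension with group $\Gamma$, and let $\Gamma^s$ be the image of $G_L^s$. Choose a common multiple $q'$ of $q$ and $e(E/L)$. Then $L_q$ embeds in $L_{q'}$ by $w\mapsto w$, $T\mapsto T^{q'/q}$. By (R3), the image of $G^{qs}_{L_q,\nl}$ in $\Gamma$ contains $\Gamma^s$. By (R1) and (R4), for rational $u>0$ the image of $G_M^u$ therefore contains $\Gamma^{(u+1)/q}$. This gives the first inclusion. Now take $s>0$ with $\Gamma^s=\Gamma^{0+}$, and $q'>1/s$. Then the wild inertia group of $L_{q'}$ maps onto $\Gamma^{0+}$. Hence so does that of $L_q$, and by (R4) so does that of $M$. Thus $H^0=G_L^{0+}$.

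For the second inclusion, let $u>0$ be rational and put $s=\min\{u,(u+1)/q\}$. Let $E'=EM$ and $\sigma\in\Gal(E'/M)^u$. We must show that $\sigma|_E\in\Gamma^s$. Let $x$ be a prime element of $E'$, and write its minimal polynomial over $M$ as
\[
g(Y)=Y^n-Tg_0(Y),\qquad g_0\in\OO_M[Y],\quad g_0(0)\in\OO_M^\times.
\]
The closed disc $D$ given by $v_{E'}(Y-x)\geq1+\psi_{E'/M}(u)$ contains $x$ and $\sigma x$. For a point $x'$ of $D$, \cite[Chapter IV, \S3, Lemma 3]{serre} gives
\begin{equation}\label{eq:disc}
v_M(g(x'))\geq\frac1n\sum_{\sigma'\in\Gal(E'/M)}\min\{v_{E'}(\sigma'x-x),\,1+\psi_{E'/M}(u)\}=u+1\geq qs.
\end{equation}
Hence $x'^n=Tg_0(x')(1+\epsilon)$ with $v_M(\epsilon)\geq u$. Since $q$ is a power of $p$,
\begin{equation}\label{eq:power}
v_M\big((1+\epsilon)^q-1\big)\geq\min\{qu,u+1\}=qs.
\end{equation}

Take $z$ and $\gamma$ for $E/L$ as in (R2). Write $z_i=P_i(x)$ with $P_i\in\OO_M[Y]$, choosing $P_0=Y^{e(E'/E)}\tilde P$ with $\tilde P\in\OO_M[Y]$. We claim that $P=(P_0,\ldots,P_d)$ maps $D$ into $\mathcal Y^s$. If $\phi(z)=0$, then $g$ divides $\phi(P)$ in $\OO_M[Y]$, so $v_M(\phi(P(x')))\geq qs$ by (\ref{eq:disc}). Next, $e(E'/E)e(E/L)=nq$, so
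\[
P_0(x')^{e(E/L)}/\pi_L=(1+\epsilon)^qQ(x'),\qquad Q=w^{-1}g_0^q\tilde P^{e(E/L)}\in\OO_M[Y].
\]
Taking $x'=x$ shows that $Q-\gamma(P)$ vanishes at $x$, so it is divisible by $g$. By (\ref{eq:disc}) and (\ref{eq:power}),
\[
v_M\big(P_0(x')^{e(E/L)}/\pi_L-\gamma(P(x'))\big)\geq qs.
\]
As $v_M=qv_L$, the claim follows. The disc $D$ is connected, and geometric connected components do not change under extension of the ground field. So $z=P(x)$ and $\sigma z=P(\sigma x)$ lie in the same component of $\mathcal Y^s$.
\end{proof}

Let $K'\subset M$ be the subfield whose ring of integers is $\kappa[[\pi_K]]$ in equal characteristic and $\OO_K\otimes_{\mathrm W(k)}\mathrm W(\kappa)$ in mixed characteristic. Then $e(K'/K)=1$, and $M/K'$ is totally ramified of degree $qe$.

\begin{proposition}\label{prop:different}
The extension $M/K'$ is separable, with wild different $q\delta+1$.
\end{proposition}

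\begin{proof}
Let $C\subset\OO_L$ be the coefficient field (in mixed characteristic, the Cohen ring) that contains the $b_i$. It contains $k$ (respectively $\mathrm W(k)$), and the $db_i$ form a topological basis of $\hat\Omega^1_C$. Let $\partial_i$ be the dual derivations. Write $\pi_K=h(\pi_L)$ with $h\in X^eC[[X]]^\times$, and put
\[
\omega_*=\Big(\frac Xh\frac{\partial h}{\partial X}\Big)(\pi_L),\qquad \omega_i=\Big(\frac{\partial_ih}{h}\Big)(\pi_L).
\]
We have $\OO_L=(\OO_K\hat\otimes C)[[X]]/(h-\pi_K)$. So $\hat\Omega^1_{\OO_L/\OO_K}(\log)$ is the quotient of the completed free $\OO_L$-module on $d\log\pi_L$ and the $db_i$ by the single element
\[
\omega=\omega_*\,d\log\pi_L+\sum_i\omega_i\,db_i,
\]
which represents $d\log\pi_K$. If $\omega\neq0$, it follows that $\delta$ is the least valuation of a coefficient of $\omega$.

Let $\Lambda=\kappa$ (respectively $\mathrm W(\kappa)$). A local homomorphism from $C$ to a complete local ring, inducing a given embedding of residue fields, amounts to a choice of lifts of the $\bar b_i$. Hence there is a local homomorphism $C[[X]]\to\Lambda[[Y]]$ inducing $l\subset\kappa$ with
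\[
X\mapsto([\bar w]+[y]Y)Y^q,\qquad b_i\mapsto[\bar b_i]+[y_i]Y.
\]
By (\ref{eq:M}), its composite with $Y\mapsto T$ is the map $C[[X]]\to\OO_L\subset\OO_M$. If $\tilde h$ is the image of $h$, then $\OO_M=\OO_{K'}[[Y]]/(\tilde h-\pi_K)$. Thus $M/K'$ is separable if and only if $\tilde h'(T)\neq0$, and its wild different is then the valuation of
\[
\frac{T\tilde h'(T)}{\tilde h(T)}=\omega_*\Big(q+\frac{[y]T}{w}\Big)+\sum_i\omega_i[y_i]T.
\]
In characteristic $0$ this shows that $\omega\neq0$. In characteristic $p$ we have $\omega\neq0$ because $\pi_K\notin L^p$. Finally, $q\in\m_M^2$, and $y/\bar w$ and the $y_i$ are linearly independent over $l$. So the right side is $\pi_L^\delta T$ times a unit.
\end{proof}

\section{Ramification in the perfect residue field case}\label{sec:perfect}

Recall the following facts on a finite separable extension $B/A$ with algebraically closed residue fields (\cite[Chapter IV]{serre}, \cite[Appendice]{deligne}). Formula (\ref{eq:herbrand}) holds for $B/A$, with
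\begin{equation}\label{eq:classical}
\psi_{B/A}(t)=\int_0^t[G_A:G_BG_A^{u+}]\,du,
\end{equation}
and $\psi_{B/A}(t)=[B:A]t-D^{\log}_{B/A}$ for large $t$. If $B/A$ is Galois, its upper ramification jumps are multiples of $1/[B:A]$.

In this section, $K'/K$ is an extension of ramification index $1$ with algebraically closed residue field $\kappa$, and $M/K'$ is any finite separable extension. Put $G=G_K$ and $G'=G_{K'}$, let $\alpha:G'\to G$ be the restriction map, and write
\[
G(t)=G_K^{t+},\qquad G'(t)=G_{K'}^{t+},\qquad N(t)=G'(t)\cap\ker\alpha.
\]
The map $\alpha$ is surjective, since Eisenstein polynomials over $K$ remain Eisenstein over $K'$. By (R4), $\alpha(G'(t))=G(t)$. Homomorphisms to finite groups are always assumed continuous.

\begin{lemma}\label{lem:special}
Let $\theta':G'\to Q$ and $\bar\theta:G\to\bar Q$ be homomorphisms to finite groups. There is a homomorphism $\theta:G\to Q$ such that
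\[
(\theta,\bar\theta)(G)=(\theta',\bar\theta\alpha)(G'),\qquad
(\theta,\bar\theta)(G(t))=(\theta',\bar\theta\alpha)(G'(t))\quad\text{for all }t\geq0.
\]
\end{lemma}

\begin{proof}
Let $E/K$ be cut out by $\bar\theta$. Let $E'/K'$ be cut out by $(\theta',\bar\theta\alpha)$, with group $\Sigma\subset Q\times\bar Q$ of order $n$; we may assume $n>1$. Let $g_E\in\OO_K[Y]$ be the minimal polynomial of $\pi_E$, and for $\sigma\in\Sigma$ fix $S_\sigma\in\OO_K[Y]$ with $\sigma\pi_E=S_\sigma(\pi_E)$. Let $x$ be a prime element of $E'$, with minimal polynomial
\[
g=Y^n+\pi_K\sum_{j<n}a_jY^j,\qquad a_0a_0'=1,
\]
where $a_j,a_0'\in\OO_{K'}$. Put $i(\sigma)=v_{E'}(\sigma x-x)$ for $\sigma\neq1$. Write $\sigma x=P_\sigma(x)$ and $\pi_E=R(x)$, and write the unit $(\sigma x-x)/x^{i(\sigma)}$ and its inverse as $U_\sigma(x)$ and $V_\sigma(x)$, using polynomials over $\OO_{K'}$ of degree less than $n$. Modulo $g$ we have
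\begin{gather*}
g(P_\sigma)\equiv0,\qquad P_1\equiv Y,\qquad P_{\sigma'}(P_\sigma)\equiv P_{\sigma\sigma'},\\
P_\sigma-Y\equiv Y^{i(\sigma)}U_\sigma,\qquad U_\sigma V_\sigma\equiv1\qquad(\sigma\neq1),\\
g_E(R)\equiv0,\qquad R(P_\sigma)\equiv S_\sigma(R).
\end{gather*}
Since $g$ is monic, these congruences and $a_0a_0'=1$ form a finite system of polynomial equations over $\OO_K$. The unknowns are $a_0'$, the $a_j$, and the coefficients of $P_\sigma$, $R$, $U_\sigma$ and $V_\sigma$.

For each $j\geq1$, the solutions modulo $\pi_K^j$ are the points of a $k$-scheme of finite type, the Greenberg transform. It has a $\kappa$-point, hence a $k$-point. By Greenberg's theorem (\cite{greenberg}), a system that is solvable modulo every power of $\pi_K$ is solvable in $\OO_K$.

A solution gives a totally ramified extension $E^*/K$ of degree $n$, a faithful action of $\Sigma$ on $E^*$ with the same function $i$, and a $\Sigma$-equivariant embedding $E\to E^*$. So $E^*/K$ is Galois with group $\Sigma$, and it has the same ramification groups as $E'/K'$. Embed $E^*$ over $E$ in the separable closure of $K$. The resulting surjection $G\to\Sigma$ has second component $\bar\theta$, and we let $\theta$ be its first component.
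\end{proof}

The filtration $G'(t)$ is right continuous by definition, but it is not formal that its intersection with $\ker\alpha$ is. We prove this next. It is what will allow us to treat all finite quotients of $G$ at once.

\begin{lemma}\label{lem:continuity}
Let $\theta':G'\to Q$ be a homomorphism to a finite group. If $0\leq r<u$ and $(r,u]$ contains no multiple of $|Q|^{-2}$, then $\theta'(N(r))=\theta'(N(u))$.
\end{lemma}

\begin{proof}
Replacing $Q$ by $\theta'(G')/\theta'(N(u))$, whose order divides $|Q|$, we may assume $\theta'(N(u))=1$. Then $\theta'=\xi\alpha$ on $G'(u)$, for a homomorphism $\xi:G(u)\to Q$. Choose a finite quotient $\bar\theta:G\to\bar Q$ with $G(u)\cap\ker\bar\theta\subset\ker\xi$, and let $\theta$ be given by Lemma \ref{lem:special}. Then
\[
(\theta,\bar\theta)(G(u))=(\xi,\bar\theta)(G(u)).
\]
An element of the right side is determined by its second component, so $\theta=\xi$ on $G(u)$. Thus $\theta'$ and $\theta\alpha$ agree on $G'(u)$.

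The image of $(\theta',\theta\alpha):G'\to Q\times Q$ is a Galois group of order dividing $|Q|^2$, so it has no upper jump in $(r,u]$. Therefore $G'(r)$ and $G'(u)$ have the same image in it, and $\theta'$ and $\theta\alpha$ agree on $G'(r)$. In particular, $\theta'(N(r))=1$.
\end{proof}

Let $J(t)=\alpha(G_M\cap G'(t))$. This is the image of $G_M^{\psi_{M/K'}(t)+}$ in $G$. Put
\[
c(t)=[G'(t):G_M\cap G'(t)],\qquad \nu(t)=[N(t):G_M\cap N(t)].
\]
Both are powers of $p$, and $\psi'_{M/K'}(t)=[M:K']/c(t)$ by (\ref{eq:classical}).

\begin{proposition}\label{prop:J}
\leavevmode
\begin{enumerate}[(i)]
\item $[G(t):J(t)]=c(t)/\nu(t)$.
\item $\nu$ is a nonincreasing, right continuous step function with finitely many jumps, all rational.
\item If $t\leq u$ and $\nu(t)=\nu(u)$, then $J(u)=J(t)\cap G(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inverse image of $J(t)$ in $G'(t)$ is $(G_M\cap G'(t))N(t)$, which gives (i). The number $\nu(t)$ is the size of an orbit of $N(t)$ on $G'/G_M$, so (ii) follows from Lemma \ref{lem:continuity}. Under the hypothesis of (iii), $G_MN(t)=G_MN(u)$. If $\sigma\in G'(u)$ and $\alpha(\sigma)\in J(t)$, then
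\[
\sigma\in G_MN(t)\cap G'(u)=G_MN(u)\cap G'(u)=(G_M\cap G'(u))N(u),
\]
so $\alpha(\sigma)\in J(u)$. The other inclusion is clear.
\end{proof}

\begin{theorem}\label{thm:two}
There are finite separable extensions $F_1$ and $F_2$ of $K$, with $\psi_{F_i/K}=\psi_{M/K'}$, such that the image of $G_M^{u+}$ in $G_K$ is $G_{F_1}^{u+}G_{F_2}^{u+}$ for every $u\geq0$. In particular, $F_i/K$ has the same degree and wild different as $M/K'$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:J}, there is an open normal subgroup $U_1$ of $G$ such that
\begin{equation}\label{eq:uniform}
U_1\cap G(t)\subset J(t)\qquad\text{for all }t\geq0.
\end{equation}
Indeed, by (iii) it is enough to ensure this for $t=0$ and for the jumps of $\nu$, and $J(t)$ is open in $G(t)$ by (i).

Let $U\subset U_1$ be open and normal in $G$. Apply Lemma \ref{lem:special} to the action $\theta'$ of $G'$ on $G'/G_M$ and to the projection $\bar\theta:G\to G/U$. We obtain a transitive action of $G$ on $G'/G_M$. Let $G_F$ be the stabilizer of the trivial coset. The groups $G(t)$ and $G'(t)$ have the same orbits, so $\psi_{F/K}=\psi_{M/K'}$. The lemma also shows that $G_F\cap G(t)$ and $J(t)$ have the same image in $G/U$. In view of (\ref{eq:uniform}), this means that
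\begin{equation}\label{eq:product}
J(t)=(U\cap G(t))(G_F\cap G(t))\qquad\text{for all }t\geq0.
\end{equation}

Let $F_1$ be the field obtained from $U=U_1$, and $F_2$ the field obtained from some $U=U_2\subset U_1\cap G_{F_1}$. By (\ref{eq:product}), $J(t)$ contains both $G_{F_1}\cap G(t)$ and $G_{F_2}\cap G(t)$. By (\ref{eq:product}) for $U_2$, it is contained in their product. We conclude by (\ref{eq:herbrand}).
\end{proof}

\section{A generalized Herbrand formula}\label{sec:herbrand}

We return to the extension $L/K$, keeping the notation $G=G_K$ and $G(t)=G_K^{t+}$.

\begin{lemma}\label{lem:infinite}
If $t<u$, then $G(u)$ has infinite index in $G(t)$.
\end{lemma}

\begin{proof}
By local class field theory over an algebraically closed residue field (\cite{serre61}), every positive integer is a jump of the filtration. Applying this to the tame extensions of $K$, we see that every positive element of $\Z_{(p)}$ is a jump.
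\end{proof}

\begin{theorem}\label{thm:herbrand}
Put $I(t)=f(G_L^{\psi(t)+})$.
\begin{enumerate}[(i)]
\item The function $\psi$ is the unique increasing bijection of $\R_{\geq0}$ for which $I(t)$ is an open subgroup of $G(t)$ for all $t$. It is convex and piecewise linear, its slopes are among the integers $e/p^i$ with $0\leq i\leq a$, and $\psi(t)=et-\delta$ for large $t$.
\item There are an integer $m\leq a$, rational numbers $0=r_0<\cdots<r_m$, integers $d_0<\cdots<d_m=e$ of the form $e/p^i$, and finite separable extensions $K_0\subset\cdots\subset K_m$ of $K$ such that
\[
I(t)=G_{K_j}\cap G(t),\qquad\psi'(t)\,[G(t):I(t)]=d_j
\]
for $r_j\leq t<r_{j+1}$, where $r_{m+1}=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $q$, apply Section \ref{sec:perfect} to the fields $K'\subset M_q$ of Section \ref{sec:reduction}. Write $\psi_q$, $J_q$, $c_q$ and $\nu_q$ for $\psi_{M_q/K'}$, $J$, $c$ and $\nu$. Define $t_q$ by $\psi_q(t_q)=1/(q-1)$. The slopes $qe/c_q$ of $\psi_q$ are multiples of $e_0$, so $e_0t_q\leq1/(q-1)$. In particular, $t_q\to0$ as $q\to\infty$. For $t\geq t_q$, put
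\begin{equation}\label{eq:psiq}
\Psi(t)=\frac{\psi_q(t)+1}{q}.
\end{equation}
This is an increasing bijection from $[t_q,\infty)$ to $[1/(q-1),\infty)$. By Proposition \ref{prop:M}, $f(G_L^{\Psi(t)+})=J_q(t)$, which is open in $G(t)$.

By Lemma \ref{lem:infinite}, a given group $f(G_L^{s+})$ is open in $G(t)$ for at most one $t$. So the functions (\ref{eq:psiq}) for varying $q$ agree. With $\Psi(0)=0$, they define a convex increasing bijection $\Psi$ of $\R_{\geq0}$. The group $f(G_L^{0+})$ equals $J_q(0)$ by Proposition \ref{prop:M}, so it is open in $G(0)$. Lemma \ref{lem:infinite} now shows that $f(G_L^{\Psi(u)+})\subset G(t)$ if and only if $u\geq t$. Hence $\Psi=\psi$, and the uniqueness in (i) also follows.

For $t\geq t_q$ we have $\psi'(t)=e/c_q(t)$, and by convexity $\psi'(t)\geq\psi(t_q)/t_q\geq e_0$. So $c_q(t)$ divides $p^a$, and $\psi$ has the stated slopes. For large $t$, Proposition \ref{prop:different} gives $\psi_q(t)=qet-q\delta-1$, that is, $\psi(t)=et-\delta$. This proves (i).

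Put $d(t)=\psi'(t)[G(t):I(t)]$. For $t\geq t_q$, Proposition \ref{prop:J} shows that $d(t)=e/\nu_q(t)$ and that $\nu_q(t)$ divides $c_q(t)$. So on $(0,\infty)$ the function $d$ is nondecreasing and right continuous, takes values among the integers $e/p^i$, and equals $e$ for large $t$. Its jumps $r_1<\cdots<r_m$ are rational, and $m\leq a$. Moreover,
\begin{equation}\label{eq:cap}
I(u)=I(t)\cap G(u)\qquad\text{if }0<t\leq u\text{ and }d(t)=d(u).
\end{equation}

It remains to include $t=0$. Let $u\in(0,r_1)$ be small. By Proposition \ref{prop:J}, $J_p(u)=J_p(0)\cap G(u)=I(0)\cap G(u)$. By the second inclusion of Proposition \ref{prop:M}, $J_p(u)\subset I(t)$ for some $t\in(0,u]$. So (\ref{eq:cap}) gives
\[
I(0)\cap G(u)\subset I(t)\cap G(u)=I(u).
\]
Thus $I(u)=I(0)\cap G(u)$ for small $u$, and by (\ref{eq:cap}) for all $u<r_1$. Since $I(0)$ is open in $G(0)$ and $\bigcup_{u>0}G(u)$ is dense, we also have
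\begin{equation}\label{eq:zero}
I(0)G(u)=G(0)\qquad\text{for small }u>0.
\end{equation}
Hence $d(0)=d(u)$ for small $u$.

Finally, put $r_0=0$ and $d_j=d(r_j)$. Choose an open normal subgroup $U$ of $G$ with $U\cap G(r_j)\subset I(r_j)$ for all $j$, and let $K_j$ be the fixed field of $I(r_j)U$. These fields form a tower, and $G_{K_j}\cap G(r_j)=I(r_j)$. This proves (ii).
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\tau$ be the least $t\geq0$ with $\psi'(t)=e$. Then
\[
\tau\leq\frac1e\left(\delta+\frac{\min\{\delta,e_L\}}{p-1}\right).
\]
If $V$ is a representation of $G_K$ with $V^{G(\tau)}=0$, for instance a character of conductor greater than $\tau$, then $\sw V_L=e\sw V-\delta\dim V$.
\end{corollary}

\begin{proof}
For $t\geq\tau$ we have $\psi(t)=et-\delta$ and $I(t)=G(t)$. So
\[
\sw V_L=\int_0^\infty\psi'(t)\codim V^{I(t)}\,dt=\psi(\tau)\dim V+e(\sw V-\tau\dim V),
\]
which is the stated formula. As $e\tau=\psi(\tau)+\delta$, it remains to bound $\psi(\tau)$, and we may assume $\tau>0$. Since $\psi'\leq e/p$ on $[0,\tau)$,
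\[
\delta=\int_0^\tau(e-\psi'(t))\,dt\geq(p-1)\psi(\tau).
\]

Suppose that $K$ has characteristic $0$, and take $M=M_q$ with $t_q<\tau$. Then $\tau$ is the last vertex of $\psi_q$. So $\psi_q(\tau)$ is the maximum of $v_M(T'/T-1)$ over the conjugates $T'\neq T$ of $T$ over $K'$ (\cite[Appendice]{deligne}). Let $\sum_ia_iY^i$ be the minimal polynomial of $T$. The elements $T'/T-1$ are the nonzero roots of $\sum_{j\geq1}\beta_jX^j$, where $\beta_j=\sum_i\binom ija_iT^i$. The nonzero terms $ia_iT^i$ of $\beta_1$ have distinct valuations, and $j\binom ij$ is divisible by $i$. Therefore
\[
v_M(\beta_j)\geq v_M(\beta_1)-v_M(j)\geq v_M(\beta_1)-(j-1)\frac{e_M}{p-1},
\]
and the nonzero roots have valuation at most $e_M/(p-1)$. Thus $q\psi(\tau)-1\leq qe_L/(p-1)$. Letting $q\to\infty$ gives $\psi(\tau)\leq e_L/(p-1)$.
\end{proof}

\begin{remark}
Suppose that $L/K$ is cyclic and totally ramified of degree $p$, or that $K$ has characteristic $0$, contains the $p^a$-th roots of unity with $a\geq1$, and $L=K(\pi_K^{1/p^a})$. The last lower jump of $L/K$ is $\delta/(p-1)$ in the first case and $e_L/(p-1)$ in the second. In both cases the conductor of a character $\chi$ that cuts out $L$ equals the upper bound for $\tau$, and (\ref{eq:leal}) fails because $\chi_L=0$.
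\end{remark}

\section{Swan conductor in the general case}\label{sec:swan}

Fix a representation $W$ of $G_L$. We shall induce $W$ along each of the maps $G_L^{\psi(t)+}\to G(t)$, and then compare the results for different $t$. Put
\[
Z(t)=G_L^{\psi(t)+}\cap\ker f,\qquad B(t)=\Ind_{I(t)}^{G(t)}W^{Z(t)}.
\]
The group $H=f(G_L)$ is open in $G$, as it contains $\alpha(G_{M_p})$. Its fixed field $K_*$ is a finite separable extension of $K$ inside $L$. By the uniqueness in Theorem \ref{thm:herbrand}(i), $\psi=\psi^{\mathrm{AS}}_{L/K_*}\circ\psi_{K_*/K}$. Since $\psi^{\mathrm{AS}}_{L/K_*}$ has integral slopes, (\ref{eq:classical}) shows that
\[
n(t)=\psi'(t)/[G:HG(t)]
\]
is an integer. The isomorphism class of $B(t)$ is fixed under conjugation by $HG(t)$, so we can define
\[
R(t)=\bigoplus_{\sigma\in G/HG(t)}\big({}^\sigma B(t)\big)^{\oplus n(t)}.
\]
This is an invariant representation of $G(t)$, and it is a sum of $\psi'(t)$ conjugates of $B(t)$. For every representation $V$ of $G$, Frobenius reciprocity gives
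\begin{equation}\label{eq:frobenius}
\dim(R(t)\otimes V)^{G(t)}=\psi'(t)\dim(W\otimes V_L)^{G_L^{\psi(t)+}}.
\end{equation}

\begin{lemma}\label{lem:R}
For $t\leq u$, the restriction of $R(t)$ to $G(u)$ embeds in $R(u)$. The function $\dim R(t)$ is right continuous, has rational jumps, and equals $e\dim W$ for large $t$.
\end{lemma}

\begin{proof}
Take $M=M_q$, use the notation of Section \ref{sec:perfect}, and put $\Pi=\Ind_{G_M}^{G'}W_M$. We claim that, as representations of $G(t)=G'(t)/N(t)$,
\begin{equation}\label{eq:Pi}
\Pi^{N(t)}\simeq R(t)^{\oplus q}\qquad\text{for }t\geq t_q.
\end{equation}
By Mackey's formula, $\Pi|_{G'(t)}$ is the sum of the conjugates of $\Ind_{G_M\cap G'(t)}^{G'(t)}W_M$, indexed by $G'/G_MG'(t)$. Since $G_M\cap G'(t)$ maps onto $G_L^{\psi(t)+}$, Frobenius reciprocity identifies the $N(t)$-invariants of this induced representation with $B(t)$. The index set has $\psi_q'(t)=q\psi'(t)$ elements. It maps equivariantly onto $G/HG(t)$, so each fiber has $qn(t)$ elements. This proves (\ref{eq:Pi}).

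The spaces $\Pi^{N(t)}$ increase with $t$, and $\dim\Pi=qe\dim W$. So (\ref{eq:Pi}) and Lemma \ref{lem:continuity} prove all the assertions for $t>0$. It remains to show that $R(0)|_{G(t)}\simeq R(t)$ for small $t>0$.

Take $M=M_p$. Since $G_M^{0+}$ maps onto $G_L^{0+}$, the group $G_M\cap N(0)$ maps onto $Z(0)$. Apply Lemma \ref{lem:continuity} to a finite quotient of $G'$ whose kernel lies in $G_M$ and acts trivially on $W$. We find $u>0$ such that $G_M\cap N(u)$ and $G_M\cap N(0)$ have the same image in $\mathrm{GL}(W)$. By Proposition \ref{prop:M}, $G_M\cap N(u)$ maps into $Z(t)$ for small $t>0$. Hence $W^{Z(t)}=W^{Z(0)}$ for small $t$. For small $t$ we also have $I(t)=I(0)\cap G(t)$ and, by (\ref{eq:zero}), $I(0)G(t)=G(0)$. It follows that $B(0)|_{G(t)}\simeq B(t)$ and $HG(t)=HG(0)$. As $\psi'(t)=\psi'(0)$ for small $t$, we are done.
\end{proof}

\begin{theorem}\label{thm:ind}
Assume that $k$ is algebraically closed. There are invariant representations $\rho_r$ of $G(r)$, for $r\geq0$, unique up to isomorphism, such that $\sum_r\dim\rho_r=e\dim W$ and
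\[
\sw(W\otimes V_L)=\sum_r\sw_r(\rho_r\otimes V)-\delta\dim W\dim V
\]
for every representation $V$ of $G_K$. If $\rho_r\neq0$, then $r$ is rational. If $W$ is the trivial character, then the nonzero $\rho_r$ are $\rho_{r_0},\ldots,\rho_{r_m}$, and $\dim\rho_{r_0}+\cdots+\dim\rho_{r_j}=d_j$.
\end{theorem}

\begin{proof}
Put $\rho_0=R(0)$. For $r>0$, let $\rho_r$ be a complement of $R(t)|_{G(r)}$ in $R(r)$, for $t<r$ close to $r$. By Lemma \ref{lem:R}, the $\rho_r$ are invariant, have total dimension $e\dim W$, vanish for irrational $r$, and satisfy
\begin{equation}\label{eq:sum}
R(t)\simeq\bigoplus_{r\leq t}\rho_r|_{G(t)}.
\end{equation}
When $W$ is trivial, $\dim R(t)=\psi'(t)[G(t):I(t)]$, which gives the last assertion. For $t_1$ large, (\ref{eq:frobenius}) and (\ref{eq:sum}) give, respectively,
\begin{align*}
\sw(W\otimes V_L)&=\psi(t_1)\dim W\dim V-\int_0^{t_1}\dim(R(t)\otimes V)^{G(t)}\,dt,\\
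\sum_r\sw_r(\rho_r\otimes V)&=et_1\dim W\dim V-\int_0^{t_1}\dim(R(t)\otimes V)^{G(t)}\,dt.
\end{align*}
Since $\psi(t_1)=et_1-\delta$, the formula follows.

Let $(\tilde\rho_r)$ be another such family, and define $\tilde R(t)$ from it by (\ref{eq:sum}). The function
\[
\Delta_V(t)=\dim(R(t)\otimes V)^{G(t)}-\dim(\tilde R(t)\otimes V)^{G(t)}
\]
is a right continuous step function. It vanishes for large $t$, is bounded in absolute value by $e\dim W\dim V$, and has integral zero. Choose an open normal subgroup $U$ of $G$ that acts trivially on $V$ and such that $U\cap G(r)$ acts trivially on $\rho_r$ and $\tilde\rho_r$ for all $r$. Let $u<u'$. By Lemma \ref{lem:infinite}, some irreducible representation $V'$ of $G$ is trivial on $G(u')$ but not on $U\cap G(u)$. The latter subgroup is normal, so it fixes no nonzero vector of $V'$. Hence $\Delta_{V\otimes V'}(t)$ is $0$ for $t\leq u$, and it is $\Delta_V(t)\dim V'$ for $t\geq u'$. Since it has integral zero,
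\[
\Big|\int_{u'}^\infty\Delta_V(t)\,dt\Big|\leq(u'-u)\,e\dim W\dim V.
\]
Letting $u'\to u$, we get $\int_u^\infty\Delta_V(t)\,dt=0$ for all $u$, so $\Delta_V=0$. This holds for every $V$. As $R(t)$ and $\tilde R(t)$ are invariant, Clifford's theorem gives $R(t)\simeq\tilde R(t)$ for all $t$. Thus $\rho_r\simeq\tilde\rho_r$ for all $r$.
\end{proof}

\begin{theorem}\label{thm:char}
\leavevmode
\begin{enumerate}[(i)]
\item There are finite separable extensions $F_1$ and $F_2$ of $K$, each of ramification index $pe$ and wild different $p\delta+1$, such that, for every $\chi\in H^1(K)$,
\[
\sw\chi_L=\left\lceil\frac{\max\{\sw\chi_{F_1},\sw\chi_{F_2}\}}{p}\right\rceil.
\]
\item There is a set $S\subset H^1(K)$ with at most $p^a$ elements such that, for every $\chi\in H^1(K)$,
\[
\sw\chi_L=\min_{\eta\in S}\,\max\{\psi(\sw(\chi-\eta)),\ \sw\eta_L\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
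(i) Apply Theorem \ref{thm:two} to $M=M_p$. By Proposition \ref{prop:different}, the fields $F_i$ have the stated invariants, and
\[
\sw\chi_M=\max\{\sw\chi_{F_1},\sw\chi_{F_2}\}.
\]
Kato's conductor $n=\sw\chi_L$ is an integer. If $n=0$, then $\sw\chi_M=0$. If $n\geq1$, Proposition \ref{prop:M} shows that $\chi$ is nontrivial on $G_M^{u+}$ for $u<pn-1$ and trivial for $u=pn-1$. So $\sw\chi_M=pn-1$. In both cases $n=\lceil\sw\chi_M/p\rceil$.

(ii) Since $I(t)\subset G(t)$, any two characters satisfy
\[
\sw\chi_L\leq\max\{\psi(\sw(\chi-\eta)),\ \sw\eta_L\}.
\]
We must find $S$ such that, for each $\chi$, equality holds for some $\eta\in S$.

Take $W$ trivial in Theorem \ref{thm:ind}. Consider the pairs $(r,\mathcal C)$, where $\mathcal C$ is a $G$-conjugacy class of irreducible representations of $G(r)$ that occur in $\rho_r$. For $t\leq r$, the representation $R(t)$ is a sum of $\psi'(t)$ conjugates of $B(t)$. So the part of $R(t)|_{G(r)}$ belonging to $\mathcal C$ has dimension divisible by $\psi'(t)$, hence by $e_0$. By the construction of $\rho_r$, its part belonging to $\mathcal C$ also has dimension divisible by $e_0$. Therefore there are at most $e/e_0=p^a$ pairs.

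For $\chi\in H^1(K)$, put $t(\chi)=\psi^{-1}(\sw\chi_L)$. Say that $\chi$ is attached to $(r,\mathcal C)$ if $r\leq t(\chi)$ and $G(t(\chi))$ acts through $\chi$ on every member of $\mathcal C$. Each $\chi$ is trivial on $I(t(\chi))$, so it occurs in $B(t(\chi))$, and hence in $R(t(\chi))$. Since $\chi$ is fixed under conjugation by $G$, (\ref{eq:sum}) and Clifford's theorem show that $\chi$ is attached to some pair.

For each pair to which some character is attached, choose such a character $\eta$ with the integer $\sw\eta_L$ minimal. Let $S$ be the set of these $\eta$. (If the original residue field was not algebraically closed, we consider only characters of the original field $K$ here.) If $\chi$ is attached to the pair for which $\eta$ was chosen, then $t(\eta)\leq t(\chi)$, so $\chi$ and $\eta$ agree on $G(t(\chi))$. Thus $\sw\eta_L$ and $\psi(\sw(\chi-\eta))$ are both at most $\sw\chi_L$.
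\end{proof}

\section{The example of an elementary abelian extension}\label{sec:example}

Let $K=k((\pi))$ with $k$ algebraically closed. Choose $a\geq1$, integers $0<s_1<\cdots<s_a<n$ prime to $p$, and elements $\lambda_1,\ldots,\lambda_a\in k$ that are linearly independent over $\F_p$. Let $\kappa$ be an algebraic closure of the rational function field $k(x_1,\ldots,x_a)$, and put $K'=\kappa((\pi))$. For $c\in\F_p^a$, let $\eta_c\in H^1(K)$ and $\xi_c\in H^1(K')$ be the Artin--Schreier characters of
\[
\sum_ic_i\lambda_i\pi^{-n}\qquad\text{and}\qquad\sum_ic_ix_i\pi^{-s_i}.
\]
Put $s(c)=\sw\xi_c$. This is the largest $s_i$ with $c_i\neq0$, or $0$ if $c=0$.

Let $L/K'$ be the extension cut out by the characters $\eta_c+\xi_c$. It has the single upper jump $n$. So the invariants of $L/K$ are
\[
e=p^a,\qquad\delta=(p^a-1)n,\qquad\psi(t)=\max\{t,et-\delta\},
\]
and none of them depends on the $s_i$.

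\begin{proposition}\label{prop:example}
For every representation $V$ of $G_K$,
\[
\sw V_L=\sum_{c\in\F_p^a}\sw_{s(c)}(\eta_c\otimes V)-\delta\dim V.
\]
In particular, $\sw(\eta_c)_L=s(c)$. In Theorem \ref{thm:herbrand} we have $m=a$ and $r_j=s_j$ for $j\geq1$, and every set $S$ satisfying the formula of Theorem \ref{thm:char}(ii) has at least $p^a$ elements.
\end{proposition}

\begin{proof}
By (\ref{eq:induction}) for $L/K'$, it is enough for the formula to show that $V_{K'}\otimes\eta_c\otimes\xi_c$ has Swan conductor $\sw_{s(c)}(\eta_c\otimes V)$. As $\xi_c$ is trivial on $G'(t)$ for $t\geq s(c)$, we only need to see that this representation has no nonzero $G'(t)$-invariants for $t<s(c)$.

If it had, then $\xi_c|_{G'(t)}$ would factor through $G(t)$. Let $s(c)=s_i$, and take an automorphism of $K'$ over $K$ that sends $x_i$ to $x_i+1$ and fixes the other $x_j$. Since $\alpha$ is surjective, it extends to an automorphism of a separable closure of $K'$ that is trivial on the separable closure of $K$. So it would fix $\xi_c|_{G'(t)}$. But it changes $\xi_c$ by the character of $c_i\pi^{-s_i}$, whose conductor is $s_i>t$. This proves the formula.

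For $V=\eta_c$, the term indexed by $-c$ is $s(c)$ and all other terms are $n$. So $\sw(\eta_c)_L=s(c)$. The uniqueness in Theorem \ref{thm:ind} gives $m=a$ and $r_j=s_j$. Finally, for each $c$ the set $S$ must contain some $\eta$ with $\sw(\eta_c-\eta)\leq s(c)<n$. These characters are distinct, because $\sw(\eta_c-\eta_{c'})=n$ for $c\neq c'$.
\end{proof}

\begin{remark}
In this example the index $[G(t):I(t)]$ increases from $p^{j-1}$ to $p^j$ at $t=s_j$. For a finite separable extension $F/K$, the index $[G(t):G_F\cap G(t)]$ never increases. So one field would not be enough in Theorem \ref{thm:two} or in Theorem \ref{thm:herbrand}.
\end{remark}

\begin{remark}
Let $k$ be any imperfect field of characteristic $p$, and take $b\in k\setminus k^p$. Embed $K=k((\pi))$ in $L=k((X))$ by $\pi^{-1}=X^{-p}-X^{-1}$. For $n\geq2$ prime to $p$, the Artin--Schreier characters of $\pi^{-n}$ and $b\pi^{-n}$ both have conductor $n$ over $K$. Over $L$ their conductors are $pn-p+1$ and $pn$. So $\sw\chi_L$ is not a function of $\sw\chi$, even for large conductors, and Theorems \ref{thm:herbrand}, \ref{thm:ind} and \ref{thm:char}(ii) do not extend to imperfect $k$.
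\end{remark}

\end{document}
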